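\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\V}{\mathcal V}

\title{Curved geometry on non-periodic string networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small oscillations of a planar BPS string network without assuming periodicity. We prove that the tangent and transverse modes see one common geometry on every network of three-string junctions whose stress, averaged over some scale $\eps$, is bounded above and below. The geometry is curved in general and is given explicitly by the stress potential. The modes are minimally coupled Maxwell and scalar fields in it. Waves are reproduced with an error $O(\eps)$. On a torus all the inverse squared frequencies are reproduced with an error $O(\eps^2)$, and this order is optimal. The zero modes act as gauge transformations which deform the metric, and eight supersymmetries remain in every geometry. For periodic lattices with higher order junctions we give a necessary and sufficient condition for the Maxwell description.
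\end{abstract}

\section{Introduction}

Three $(p,q)$ strings of type IIB theory can join at a point, and a planar network of such junctions keeps eight supercharges when every string points along its charge vector \cite{Schwarz,DM,Sen}. The loops of a network can be enlarged or shrunk at no cost in energy \cite{AHK,ST}. These zero modes can turn a regular lattice into an irregular network and change its topology.

Sasakura \cite{Sas1,Sas2} asked whether a network behaves as a continuous space at low energy. Using the junction conditions of Callan and Thorlacius \cite{CT}, he analyzed the lattice with two three-string junctions per cell. He found that the modes transverse and tangent to the plane both obey $\omega^2=g^{mn}p_mp_n$ with
\begin{equation}\label{old}
g^{mn}=\frac{\sum_{i=1}^3 l_i^m t_i^n}{\sum_{i=1}^3 l_it_i},
\end{equation}
where $\vec l_i$ and $\vec t_i$ are the string and tension vectors, and he identified these modes as seven scalars and a Maxwell field. He left three points open: an extra factor in the scalar action, the origin of the Maxwell kinetic term, and the role of the zero modes. The last one is serious, because a zero mode destroys the periodicity on which \eqref{old} rests.

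Related problems have since been studied in other fields. Sound speeds of several regular lattices were computed in \cite{BCM}. The scalar equation on a dense graph has a formal continuum limit \cite{HV}, and a rigorous one is known for the square lattice \cite{ENT}. Convex stress potentials, which go back to Maxwell \cite{Max}, were used for homogenization in \cite{DDO} and for the elasticity and zero modes of tension networks in tissues in \cite{CBS}. The closest rigorous result is that of Basok, Chelkak, Laslier and Russkikh \cite{BCLR}. They proved that harmonic functions and Green functions on a balanced planar graph converge whenever the stress potential converges to a uniformly convex function. Their convergence theorems concern the static scalar problem and give no rate. A polynomial rate for that problem is known for orthodiagonal graphs \cite{Pech}.

In this paper we will adopt the convexity hypothesis of \cite{BCLR} and solve the dynamical problem for both kinds of modes, with an optimal error bound on the spectrum. The result is a curved metric which contains \eqref{old} as a special case and accounts for the three points above. For three-string junctions no condition is imposed on individual lengths, angles or tensions.

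In section 2, we will relate the two kinds of modes exactly. In section 3, we will define the geometry and state the main result. Sections 4 and 5 contain its proof. In section 6, we will derive the effective action and discuss the zero modes and supersymmetry. Section 7 treats lattices with higher order junctions, and section 8 contains a summary and discussions.

\section{The gauge symmetry}

Let $M$ be the plane or a flat torus. In the latter case local arguments are made on the covering plane. A network $\Gamma$ is a locally finite graph embedded in $M$, whose edges are straight strings of finite length. A crossing counts as a junction. A string $e$ has tension $t_e>0$, unit tangent $u_e$ and normal $n_e=Ru_e$, where $R$ is the rotation by $\pi/2$. In a sum at a junction the strings are oriented outward, so the tension balance reads
\begin{equation}\label{bal}
\sum_e t_eu_e=0 .
\end{equation}
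The mass measure is $d\mu=t_e\,ds$. We write $\la\ ,\ \ra$ and $\|\ \|_\Gamma$ for the inner product and norm of $L^2(\mu)$, and a prime for $\pt_s$.

Let $\phi$ be an out-plane displacement and $\psi$ the in-plane displacement along $n_e$. Both obey the wave equation with unit speed on each string. The conditions at a junction are \cite{CT}
\[
\phi_e\ \text{are all equal},\quad \sum_et_e\phi_e'=0;\qquad\quad
\psi_e=n_e\cdot X,\quad \sum_et_en_e\psi_e'=0,
\]
where $X$ is the displacement of the junction. Let us set $(v,\eta)=(\dot\phi,\phi')$ for the out-plane modes and $(v,\eta)=(\psi',\dot\psi)$ for the in-plane modes. In both cases $v$ is independent of the orientation of the string, $\eta$ changes sign with it, and
\begin{equation}\label{net}
\dot v=\eta',\qquad \dot\eta=v' .
\end{equation}
The energy is $\frac12(\|v\|_\Gamma^2+\|\eta\|_\Gamma^2)$. The junction conditions become
\begin{align}
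\text{out-plane:}&\quad v_e\ \text{are all equal},&&\textstyle\sum_et_e\eta_e=0,\label{out}\\
\text{in-plane:}&\quad \textstyle\sum_et_eu_ev_e=0,&&\eta_e=u_e\cdot\xi\ \text{ for some vector }\xi.\label{in}
\end{align}

Let $\V_{out}$ and $\V_{in}$ be the spaces of functions with $v,v'\in L^2(\mu)$ which satisfy the respective condition on $v$. By \eqref{bal}, $\V_{out}\subset\V_{in}$. On either space $\V$ the operator $dv=v'$ is closed. In each of \eqref{out} and \eqref{in}, the condition on $\eta$ says exactly that $\sum_et_ev_e\eta_e=0$ for all allowed $v_e$. Integration by parts, with a cutoff if $M$ is the plane, then shows that it defines the domain of the adjoint $d^*\eta=-\eta'$. Hence \eqref{net} generates a unitary evolution, and the non-zero squared frequencies are the non-zero eigenvalues of $d^*d$. This factorization is standard for metric graphs \cite{FKW,Post}.

At a three-string junction, \eqref{bal} is the only linear relation among the vectors $t_eu_e$. The conditions \eqref{out} and \eqref{in} are then identical, which is the relation $S_{in}=-S_{out}$ found in \cite{Sas2}. Thus the non-zero in-plane and out-plane spectra coincide on every network of three-string junctions.

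The two problems differ in the kernel of $d^*$. It is absent from the out-plane problem, where $\eta=\phi'$ is orthogonal to it. In the in-plane problem it consists of the zero modes. With three-string junctions, any assignment of numbers $\Lambda_F$ to the faces gives a zero mode
\begin{equation}\label{zero}
\psi_e=(\Lambda_F-\Lambda_{F'})/t_e ,
\end{equation}
where $F$ and $F'$ lie to the left and right of $e$. This is the gauge symmetry of \cite{Sas1}.

\section{Geometry on string network}

The stress of the network is the measure $T_\Gamma=u\otimes u\,d\mu$. By \eqref{bal} there is a continuous function $\Phi_\Gamma$ on the plane which is affine on each face and whose gradient jumps by $t_en_e$ when $e$ is crossed along $n_e$ \cite{Max}. It is convex, and
\[
T_\Gamma^{mn}=\varepsilon^{mk}\varepsilon^{nl}\pt_k\pt_l\Phi_\Gamma,\qquad \mu=\Delta\Phi_\Gamma .
\]
We assume that there is a function $\Phi$ with Lipschitz gradient such that
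\begin{equation}\label{hyp}
a\le \pt^2\Phi\le\kappa a,\qquad w:=\Phi_\Gamma-\Phi\ \ \text{satisfies}\ \ |w|\le a\eps^2 ,
\end{equation}
with positive constants $a,\kappa,\eps$. On a torus $w$ is required to be periodic. The length $\eps$ is the scale used in \cite{BCLR}.

This assumption holds whenever the average of $T_\Gamma$ over every disc of some radius $r_0$ has eigenvalues between $a$ and $\kappa a$. Indeed, let $\Phi$ be the corresponding disc average of $\Phi_\Gamma$. The mean of $\Phi_\Gamma$ over the circle of radius $s$ about $x$ is convex in $s$, with derivative $\mu(B(x,s))/2\pi s$. Hence $0\le\Phi-\Phi_\Gamma\le\mu(B(x,r_0))/2\pi\le\kappa ar_0^2$, and we may take $\eps=\sqrt\kappa\,r_0$.

Let us define
\[
H=\pt^2\Phi,\qquad T^{mn}=\varepsilon^{mk}\varepsilon^{nl}H_{kl},\qquad\rho=\tr T=\Delta\Phi .
\]
Then $\pt_mT^{mn}=0$. For a vector field $\xi$ and a function $f$ we set
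\[
D\xi=\rho^{-1}\pt_m(T^{mn}\xi_n)=\rho^{-1}T^{mn}\pt_m\xi_n,\qquad Lf=-D\nabla f .
\]
We write $(f,g)=\int\rho fg$ and $\|f\|^2=\int\rho|f|^2$, the latter also for tensors. Further, $Q(f,g)=\int T^{mn}\pt_mf\pt_ng$ and $Q(f)=Q(f,f)$. The continuum counterpart of \eqref{net} is
\begin{equation}\label{cont}
\dot f=D\xi,\qquad\dot\xi=\nabla f ,
\end{equation}
which is unitary for the squared norm $\int(\rho f^2+T^{mn}\xi_m\xi_n)$. We will see in section 6 that \eqref{cont} is both the scalar equation and the Maxwell equation in the metric
\begin{equation}\label{metric}
G_{\mu\nu}dx^\mu dx^\nu=-\det(\pt^2\Phi)\,dt^2+\Delta\Phi\ \pt_m\pt_n\Phi\ dx^mdx^n .
\end{equation}

To compare the two systems, fix a smooth radial probability density $j$ supported in the unit disc. Let $j_r$ be its rescaling to the radius $r=K\eps$, where $K^2=\int|\Delta j|$. With $\bar f=j_r*f$ we define
\[
If=\bar f|_\Gamma,\qquad I\xi=u\cdot\bar\xi|_\Gamma,\qquad\text{so that}\quad (If)'=I\nabla f .
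\]

\medskip\noindent
{\bf Main result.} {\it Assume \eqref{hyp}. Consider the out-plane modes of any network, or the in-plane modes of a network with one of the following properties:
\begin{itemize}
\item[(i)] all the junctions are three-string junctions;
\item[(ii)] no face has more than one higher order junction on its boundary, and $t_e\ge c\,a\eps$ for all $e$, with some $c>0$.
\end{itemize}
Let $(f,\xi)$ solve \eqref{cont} with initial data $f\in H^2$, $\xi\in H^1$, $D\xi\in H^1$. Let $(v,\eta)$ solve \eqref{net} with initial data $(If,I\xi)$. Then, at every time $t$,
\begin{equation}\label{wave}
\|v-If\|_\Gamma+\|\eta-I\xi\|_\Gamma\le C\eps\Big[\|\nabla\xi\|+|t|\big(\|\nabla^2f\|+\|\nabla D\xi\|\big)\Big],
\end{equation}
where the norms on the right are those of the initial data. If $M$ is a torus, let $\omega_k(\Gamma)^2$ and $\omega_k^2$ be the $k$-th non-zero eigenvalues of the network and of $L$, counted with multiplicity. Then
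\begin{equation}\label{spec}
\left|\frac1{\omega_k(\Gamma)^2}-\frac1{\omega_k^2}\right|\le C\eps^2\qquad\text{for all }k\ge1 .
\end{equation}
The constant $C$ depends only on $\kappa$, and in case (ii) also on $c$.}
\medskip

For a periodic lattice we may take $\Phi$ quadratic, with $T$ the mean stress of a cell. Then $\omega^2=T^{mn}p_mp_n/\tr T$, which reduces to \eqref{old} for two three-string junctions per cell.

The order in \eqref{spec} cannot be improved. For the regular hexagonal lattice with string length $l$, \eqref{hyp} holds with $\kappa=1$ and $\eps=l$. The exact dispersion relation \cite{CT} is $\sin^2\omega l=\frac49\sum_{i<k}\sin^2\frac12p\cdot(\vec l_i-\vec l_k)$. Its expansion gives $\omega^2=\frac12p^2-\frac1{96}p^4l^2+O(p^6l^4)$, and hence
\[
\frac1{\omega^2}-\frac2{p^2}\to\frac{l^2}{24}\qquad(p\to0).
\]

\section{Coarse graining}

In this section and the next we rescale the tensions so that $a=1$. The letter $C$ denotes constants with the dependence stated above. Our first aim is to show that a function on $\Gamma$ with small $v'$ is close to a function on $M$.

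Let $y$ be the slope of a supporting plane of $\Phi_\Gamma$ at $x$. By \eqref{hyp}, $(y-\nabla\Phi(x))\cdot b\le2\eps^2+\kappa|b|^2/2$ for every vector $b$. Optimizing over $b$, we obtain
\begin{equation}\label{slope}
|y-\nabla\Phi(x)|\le2\sqrt\kappa\,\eps,\qquad\text{and so}\quad|\nabla w|\le C\eps .
\end{equation}
Since $\nabla\Phi$ is bi-Lipschitz, the distance between two points and that between their slopes are comparable, up to an additive error $C\eps$. In particular every face has diameter at most $C\eps$. Also $\mu=\rho+\Delta w$ with $2\le\rho\le2\kappa$, and $|\Delta j_r*w|\le1$ by the choice of $K$. Hence
\begin{equation}\label{mass}
1\le j_r*\mu\le2\kappa+1 .
\end{equation}
A disc of radius $O(\eps)$ therefore has mass $O(\eps^2)$. By Jensen's inequality, $\|If\|_\Gamma\le C\|f\|$ and $\|I\xi\|_\Gamma\le C\|\xi\|$.

We now prove the following local inequality. For every point $z$ and every $v\in\V$ there is a constant $v_z$ such that
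\begin{equation}\label{poin}
\int_{B}|v-v_z|^2d\mu\le C\eps^2\int_{B'}|v'|^2d\mu,\qquad B=B(z,3r),\quad B'=B(z,C\eps).
\end{equation}

Let us first take $v$ continuous, which covers the out-plane modes and case (i). The slopes at a junction $x_\alpha$ fill a convex polygon $P_\alpha$. Each string $e$ at $x_\alpha$ corresponds to a side $e^*$ of $P_\alpha$, with length $t_e$ and outward normal $u_e$. Since $\Phi_\Gamma$ grows quadratically, these polygons tile the $y$-plane; this is the grid diagram of \cite{AHK}. As in the finite volume method \cite{EGH}, we define a step function by $\hat v(y)=v(x_\alpha)$ on $P_\alpha$. Its variation across $e^*$ is $t_e$ times the difference of the end values of $v$ on $e$, and is at most $\int_e|v'|d\mu$.

By \eqref{slope} we can choose a disc $B^*$ of radius $C\eps$ about $\nabla\Phi(z)$ and a cutoff $0\le\beta\le1$ supported in $B^*$, with $|\nabla\beta|\le C/\eps$, such that $\beta=1$ on $e^*$ whenever $e$ meets $B$. We then choose $B'$ to contain every junction and string whose $P_\alpha$ or $e^*$ meets $B^*$. Let $v_z$ be the mean of $\hat v$ on $B^*$, and subtract it from $v$. On a planar disc, the $L^2$ norm of a function of mean zero is at most a universal constant times its total variation \cite{EG}. Therefore
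\begin{equation}\label{dual}
\int_{B^*}\hat v^2\,d^2y\le C\Big(\int_{B'}|v'|d\mu\Big)^2\le C\eps^2\int_{B'}|v'|^2d\mu .
\end{equation}

It remains to pass from $d^2y$ to $d\mu$. Let $\beta_e$ be the mean of $\beta$ on $e^*$. At a junction the divergence theorem gives $\sum_et_e\beta_eu_e=\int_{P_\alpha}\nabla\beta$. Integrating the derivative of $v^2\,u\cdot(x-z)$ along each string, we obtain
\[
\int\beta_e\big(v^2+2vv'\,u\cdot(x-z)\big)d\mu
=-\sum_\alpha v(x_\alpha)^2\,(x_\alpha-z)\cdot\int_{P_\alpha}\nabla\beta .
\]
The right side is at most $C\int_{B^*}\hat v^2$. On the left we use $|2vv'u\cdot(x-z)|\le\frac12v^2+C\eps^2v'^2$. Together with \eqref{dual}, this proves \eqref{poin}.

In case (ii), $v\in\V_{in}$ is continuous along the boundary of a face except possibly at one point. Its oscillation there is at most the integral of $|v'|ds$ around the face. Any two strings meeting $B$ are linked by a chain of distinct faces meeting $B$, with consecutive faces sharing a string. The oscillation of $v$ in $B$ is thus at most
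\[
2\int_{\Gamma\cap B'}|v'|ds\le\frac2{c\eps}\int_{B'}|v'|d\mu\le C\Big(\int_{B'}|v'|^2d\mu\Big)^{1/2},
\]
and \eqref{poin} follows again. In all cases \eqref{poin} implies that $v'=0$ only for constant $v$.

We now define the coarse-grained field
\[
Jv=\frac{j_r*(v\mu)}{j_r*\mu}.
\]
It is smooth, $J$ preserves constants, and $\|Jv\|\le C\|v\|_\Gamma$ by \eqref{mass}. For $x\in B(z,2r)$, \eqref{mass} and \eqref{poin} give
\[
|Jv(x)-v_z|+\eps|\nabla Jv(x)|\le\frac C{\eps^2}\int_B|v-v_z|d\mu\le C\Big(\int_{B'}|v'|^2d\mu\Big)^{1/2}.
\]
The same bound follows for $|IJv-v_z|$ on $\Gamma\cap B(z,r)$. We square these bounds, integrate over $B(z,r)$, use \eqref{poin} once more, and integrate over $z\in M$. Thus we obtain
\begin{equation}\label{J}
\|v-Jv\|_\Gamma+\|v-IJv\|_\Gamma+\eps\|\nabla Jv\|\le C\eps\|v'\|_\Gamma .
\end{equation}

\section{Waves and spectra}

We need a classical property of elliptic operators in two dimensions, used in the same way in \cite{DDO}. Applying $\tr S^2=(\tr S)^2-2\det S$ to $S=T^{1/2}(\nabla^2f)T^{1/2}$, we find
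\[
\kappa^{-1}|\nabla^2f|^2\le\frac{\tr S^2}{\det T}=\frac{\rho^2(Lf)^2}{\det T}-2\det\nabla^2f .
\]
The last term integrates to zero, so that
\begin{equation}\label{H2}
\|\nabla^2f\|\le C\|Lf\| .
\end{equation}
This holds uniformly along the segment from the unit matrix to $T$. The continuity method therefore shows that $1+L$ maps $H^2$ onto $L^2$, so the domain of $L$ is $H^2$. We will also use the elementary bounds $\|\bar f-f\|\le C\eps\|\nabla f\|$ and $\|\bar f-f\|\le C\eps^2\|\nabla^2f\|$. The identities below are written for smooth compactly supported fields, and the estimates extend by density.

Let us first compare the derivatives. Every $v\in\V$ satisfies $\sum_et_eu_ev_e=0$ at each junction, so there are no junction terms in
\[
\la I\xi,v'\ra=-\int v\,u^mu^n\pt_m\bar\xi_n\,d\mu .
\]
By \eqref{J}, replacing $v$ with $Jv$ on the right costs at most $C\eps\|\nabla\xi\|\|v'\|_\Gamma$. Writing $T_\Gamma=T+(T_\Gamma-T)$ and integrating by parts, we have
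\[
-\int Jv\ \pt_m\bar\xi_n\,dT_\Gamma^{mn}
=\int T^{mn}\bar\xi_n\pt_mJv+\int\varepsilon^{mk}\varepsilon^{nl}\,\pt_kJv\ \pt_lw\ \pt_m\bar\xi_n .
\]
No second derivative of $\bar\xi$ appears, because $\varepsilon^{mk}\pt_k\pt_m=0$. With \eqref{slope} and \eqref{J} this gives
\begin{equation}\label{stiff}
\Big|\la I\xi,v'\ra-\int T^{mn}\xi_n\pt_mJv\Big|\le C\eps\|\nabla\xi\|\|v'\|_\Gamma .
\end{equation}
Similarly, $\mu=\rho+\Delta w$ gives
\begin{align}
\la Ig,v\ra-(g,Jv)={}&\Big[\la Ig,v-Jv\ra-\int\bar g\,\nabla w\cdot\nabla Jv\Big]\nonumber\\
&+\int Jv\,\big[\rho(\bar g-g)-\nabla w\cdot\nabla\bar g\big].\label{inertia}
\end{align}
The first line on the right is bounded by $C\eps\|g\|\|v'\|_\Gamma$, and the second by $C\eps\|\nabla g\|\|v\|_\Gamma$.

Now put $g=D\xi$ and combine \eqref{stiff} with \eqref{inertia}. The continuum terms cancel, since $\int T^{mn}\xi_n\pt_mJv=-(D\xi,Jv)$. By the Riesz theorem there are linear maps $r_0,r_1$ with values in $L^2(\mu)$ such that
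\[
\la I\xi,v'\ra+\la ID\xi,v\ra=\la r_1[\xi],v'\ra+\la r_0[D\xi],v\ra\qquad(v\in\V),
\]
where $\|r_1[\xi]\|_\Gamma\le C\eps\|\nabla\xi\|$ and $\|r_0[g]\|_\Gamma\le C\eps\|\nabla g\|$. In other words, the corrected field $\hat I\xi=I\xi-r_1[\xi]$ satisfies the junction conditions exactly, and
\begin{equation}\label{corr}
(\hat I\xi)'=ID\xi-r_0[D\xi].
\end{equation}

For a solution of \eqref{cont}, it follows that
\[
\pt_tIf=(\hat I\xi)'+r_0[D\xi],\qquad\pt_t\hat I\xi=(If)'-r_1[\nabla f].
\]
This is \eqref{net} with a source of norm at most $C\eps(\|\nabla D\xi\|+\|\nabla^2f\|)$. The quantity $\|Lf\|^2+Q(D\xi)$ is conserved by \eqref{cont}. Hence, by \eqref{H2}, $\|\nabla D\xi\|+\|\nabla^2f\|$ is bounded by $C$ times its initial value. The network evolution is unitary, so Duhamel's formula bounds the distance from $(v,\eta)$ to $(If,\hat I\xi)$ by the right side of \eqref{wave}. Finally, $\|\nabla\xi(t)\|\le\|\nabla\xi(0)\|+|t|\sup\|\nabla^2f\|$ lets us replace $\hat I\xi$ by $I\xi$. Thus we obtain \eqref{wave}.

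We turn to the spectrum. Integrating by parts once onto the fields and using \eqref{slope}, we have
\begin{align}
|\la If,Ig\ra-(f,g)|&\le C\eps\big(\|f\|\|\nabla g\|+\|\nabla f\|\|g\|\big),\label{first}\\
\Big|\|I\xi\|_\Gamma^2-\int T^{mn}\xi_m\xi_n\Big|&\le C\eps\|\xi\|\|\nabla\xi\|.\label{firstv}
\end{align}
Integrating by parts twice gives the exact relations
\[
\|If\|_\Gamma^2=\|\bar f\|^2+\int w\,\Delta(\bar f^2),\qquad
\|(If)'\|_\Gamma^2=Q(\bar f)-2\int w\det\nabla^2\bar f .
\]
We use $|w|\le\eps^2$, \eqref{H2}, the bound $\|\nabla f\|^2\le C\|f\|\|Lf\|$, and $Q(\bar f)-Q(f)=(\bar f-f,L(\bar f+f))$. The result is
\begin{equation}\label{second}
\big|\|If\|_\Gamma^2-\|f\|^2\big|\le C\eps^2\|f\|\|Lf\|,\qquad
\big|\|(If)'\|_\Gamma^2-Q(f)\big|\le C\eps^2\|Lf\|^2 .
\end{equation}

Let $M$ be a torus, and let $f_0,f_1,\dots$ be the eigenfunctions of $L$, with $f_0$ constant and eigenvalues $\lambda_k=\omega_k^2$. Set $\sigma=C\eps^2\lambda_k$. On the span of $f_0,\dots,f_k$, \eqref{second} gives
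\[
\|If\|_\Gamma^2\ge(1-\sigma)\|f\|^2,\qquad\|(If)'\|_\Gamma^2\le\lambda_k(1+\sigma)\|f\|^2 .
\]
If $\sigma<1$, the min-max principle gives $\omega_k(\Gamma)^{-2}\ge(1-2\sigma)/\lambda_k$. If $\sigma\ge1$, this inequality is trivial. This is one half of \eqref{spec}.

For the other half, we first show that every $f$ orthogonal to $f_0,\dots,f_{k-1}$ satisfies
\begin{equation}\label{high}
\|If\|_\Gamma^2\le(\lambda_k^{-1}+C\eps^2)\,Q(f).
\end{equation}
Write $f=f_-+f_+$, where $f_-$ contains the eigenvalues up to $2\lambda_k$. Then $\|f\|^2\le Q(f_-)/\lambda_k+Q(f_+)/2\lambda_k$. The bilinear form $E(f,g)=\la If,Ig\ra-(f,g)$ satisfies $E(f,f)=E(f_-,f_-)+E(f_+,f+f_-)$. By \eqref{second} the first term is at most $C\eps^2Q(f_-)$. By \eqref{first} the second is at most
\[
C\eps\,\lambda_k^{-1/2}Q(f_+)^{1/2}Q(f)^{1/2}\le\frac{Q(f_+)}{2\lambda_k}+C'\eps^2Q(f).
\]
Adding these bounds proves \eqref{high}.

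Now take $F\in L^2(\mu)$ with $\|F\|_\Gamma=1$, orthogonal to $If_0,\dots,If_{k-1}$. Since $If_0$ is constant, there is a $v\in\V$ with $d^*dv=F$. The function $I^*F$, defined by $(I^*F,g)=\la F,Ig\ra$, is orthogonal to $f_0,\dots,f_{k-1}$ and has norm at most $C$. Let $f$ be the solution of $Lf=I^*F$ with $(f,f_0)=0$. Then $Q(f)=\la F,If\ra\le\|If\|_\Gamma$, and \eqref{high} gives
\[
Q(f)\le\lambda_k^{-1}+C\eps^2 .
\]
For any $h\in\V$ we have $Q(f,Jh)=\la F,IJh\ra$. Hence \eqref{stiff}, \eqref{H2} and \eqref{J} give
\[
|\la v'-(If)',h'\ra|\le|\la F,h-IJh\ra|+C\eps\|h'\|_\Gamma\le C'\eps\|h'\|_\Gamma .
\]
Choosing $h=v-If$, we find $\|v'-(If)'\|_\Gamma\le C\eps$. Since $\la v',(If)'\ra=\la F,If\ra=Q(f)$, it follows from \eqref{second} that
\[
\la F,v\ra=\|v'\|_\Gamma^2=\|v'-(If)'\|_\Gamma^2+2Q(f)-\|(If)'\|_\Gamma^2\le\lambda_k^{-1}+C\eps^2 .
\]
Apart from having mean zero, $F$ was subject to only $k-1$ linear conditions. The min-max principle for the inverse of $d^*d$ therefore gives $\omega_k(\Gamma)^{-2}\le\lambda_k^{-1}+C\eps^2$. Thus we obtain \eqref{spec}, and the proof of the main result is complete.

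\section{Effective field theory and supersymmetry}

By \eqref{first} and \eqref{firstv}, the network energy agrees with the continuum energy up to $O(\eps)$. This fixes the normalization of the actions below. For the metric \eqref{metric} we have
\[
\sqrt{-G}=\rho\det T,\qquad\sqrt{-G}\,G^{00}=-\rho,\qquad\sqrt{-G}\,G^{mn}=T^{mn}.
\]

For each out-plane direction, $(f,\xi)=(\dot\phi,\nabla\phi)$, and \eqref{cont} follows from
\begin{equation}
S_{out}=\frac12\int d^3x\,\big(\rho\dot\phi^2-T^{mn}\pt_m\phi\,\pt_n\phi\big)
=-\frac12\int d^3x\sqrt{-G}\,G^{\mu\nu}\pt_\mu\phi\,\pt_\nu\phi .
\end{equation}
The metric used in \cite{Sas2} is $G_{\mu\nu}/\det T$, and in that frame the action acquires a factor $\sqrt{\det T}$. For the lattice considered there,
\[
\det T=\frac{t_1t_2t_3}{l_1l_2t_3+l_2l_3t_1+l_3l_1t_2},
\]
so this is exactly the unexplained factor of \cite{Sas2}. It is the Weyl factor of the geometry. On a non-periodic network it depends on position and cannot be removed by rescaling $\phi$.

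For the in-plane modes, let $X$ be the displacement field, so that $\psi\simeq n\cdot X=u\cdot R^TX$. We define
\[
A_m=H_{mn}X^n,\qquad A_0=0 .
\]
Since $T=R^THR=RHR^T$, we have $TR^TX=R^TA$. The variables of \eqref{cont} are therefore $f=D(R^TX)=F_{12}/\rho$ and $\xi=R^T\dot X$, where $F_{\mu\nu}=\pt_\mu A_\nu-\pt_\nu A_\mu$. The first equation of \eqref{cont} is then an identity. The second is $H^{-1}\ddot A=R\nabla(F_{12}/\rho)$, which follows from
\begin{equation}
S_{in}=\frac12\int d^3x\,\Big(H_{mn}\dot X^m\dot X^n-\frac{F_{12}^2}\rho\Big)
=-\frac14\int d^3x\sqrt{-G}\,F_{\mu\nu}F^{\mu\nu}.
\end{equation}
Thus the scalars and the Maxwell field are minimally coupled to the same metric. The inertia tensor $H=\rho-T$ is the coarse-grained value of $n\otimes n\,d\mu$: a string carries kinetic energy only when it moves normal to itself. This is why the Maxwell kinetic term could not be obtained in \cite{Sas2} by assigning a mass to each junction.

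The Gauss law reads $\pt_m\dot X^m=0$. Its left side is conserved, but the network does not force it to vanish. The additional solutions are $A=t\nabla\Lambda$, for which $f=0$ and $D\xi=0$. By \eqref{corr}, every $\xi\in H^1$ with $D\xi=0$ gives an exact zero mode $\hat I\xi$ of the network. By \eqref{firstv} its kinetic energy is $\frac12\int(H^{-1})^{mn}\pt_m\Lambda\pt_n\Lambda$ up to $O(\eps)$.

Finite zero modes change the geometry. On a BPS network in the plane, the slopes of $\Phi_\Gamma$ can be taken in a rotated copy $\mathcal L$ of the charge lattice. Given any $\Phi$ with $a\le\pt^2\Phi\le\kappa a$, let $\Phi^*$ be its Legendre transform, and set
\begin{equation}\label{trop}
\Phi_\Gamma(x)=\max_{y\in\mathcal L}\,(x\cdot y-h_y),\qquad h_y=\Phi^*(y).
\end{equation}
The lines where this function bends form a BPS network. Suppose every point is within a distance $b$ of $\mathcal L$. Since $\pt^2\Phi^*\le1/a$, we have $0\le\Phi-\Phi_\Gamma\le b^2/2a$. After a small generic change of the $h_y$, all junctions are three-string junctions and \eqref{hyp} holds with $\eps=b/a$. Thus every such metric \eqref{metric} is realized by $(p,q)$ strings. For example, $\Phi=\frac a2|x|^2+a\ell^2\cos(x^1/2\ell)$ gives a curved metric, which the network resolves when $\ell\gg\eps$.

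The string between the faces $y$ and $y'$ lies on the line $x\cdot(y-y')=h_y-h_{y'}$. A change $h_y\to h_y+\Lambda(y)$ is therefore the zero mode \eqref{zero}, and it replaces $\Phi^*$ by $\Phi^*+\Lambda$. To first order, regarding $\Lambda$ as a function of $x$ through $y=\nabla\Phi(x)$,
\begin{equation}
\delta A_m=\pt_m\Lambda,\qquad\delta\Phi=-\Lambda .
\end{equation}
Thus a gauge transformation of $A$ is at the same time a deformation of the metric, which gives a precise form to the connection with gravity suggested in \cite{Sas2}. Linear interpolation of $\Phi^*$ joins any two of these geometries and preserves the bounds on $\pt^2\Phi$. The main result holds with the same constant for every three-string network on such a path, however many reconnections have occurred.

Let us finally consider the fermions. In \cite{CT} the left- and right-moving fermions of each of the eight directions obey the same junction conditions as the corresponding bosons. Their sum and difference therefore satisfy \eqref{net}, and the linear estimate \eqref{wave} applies to them unchanged. Each direction gives a fermionic scalar $\chi$ and a fermionic vector $\zeta$ obeying \eqref{cont}, with the action
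\[
S_{F}=\frac i2\int d^3x\,\big(\rho\chi\dot\chi+T^{mn}\zeta_m\dot\zeta_n-2T^{mn}\zeta_m\pt_n\chi\big).
\]
For constant $T$ the propagating spectrum is that of the Majorana fermion of \cite{Sas2}. There are also static modes with $D\zeta=0$. The charge $\int d^2x\,(\rho f\chi+T^{mn}\xi_m\zeta_n)$ is the inner product of two solutions of \eqref{cont}, and so it is conserved. Thus the eight supercharges of \cite{CT} survive in every geometry \eqref{metric}.

\section{Higher order junctions}

The gauge symmetry was not expected in \cite{Sas2} for higher order junctions. Case (ii) shows that a finite density of them is harmless. For an example, take $\mathcal L=\mathbb Z^2$ and $h_y=|y|^2/2$ in \eqref{trop}. Add a small perturbation which is affine on each block $\{2i,2i+1\}\times\{2k,2k+1\}$ and otherwise generic. Every face then has exactly one four-string junction.

For periodic lattices we can give an exact criterion. We work on a unit cell, with $\la\ ,\ \ra$ divided by its area, and denote by $\mathcal S$ and $\mathcal Z$ the kernels of the in-plane operators $d$ and $d^*$. An element $\theta\in\mathcal S$ is constant on each string and obeys $\sum_et_e\theta_eu_e=0$ at each junction. It is a periodic self-stress, that is, a change of the tensions which keeps the balance (see \cite{Lub} for a review). Its mean stress $T_\theta$ is given by
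\[
T_\theta(p,q)=\la\theta\,(p\cdot u),\,q\cdot u\ra ,\qquad T_1=T,\qquad\tr T_\theta=\la\theta,1\ra .
\]
The space $\mathcal Z$ contains the translations $q\cdot u$.

For a Bloch wave of momentum $p$, the factor $e^{ip\cdot x}$ preserves the junction conditions and replaces $d$ by $d+ip\cdot u$. This is a bounded perturbation of an operator with discrete spectrum. By degenerate perturbation theory, the frequencies which vanish at $p=0$ are, up to $O(p^2)$, zero or the singular values of
\[
W(p):\mathcal S\to\mathcal Z,\qquad W(p)\theta=\Pi_{\mathcal Z}\big((p\cdot u)\,\theta\big),
\]
where $\Pi_{\mathcal Z}$ is the orthogonal projection. Since $W(p)1=p\cdot u$, we have
\begin{equation}\label{bloch}
\la\theta,W^*(q\cdot u)\ra=T_\theta(p,q),\qquad\la\theta,W^*W1\ra=T_\theta(p,p).
\end{equation}
In particular the Rayleigh quotient of $W^*W$ at the uniform rotation $\theta=1$ is $T(p,p)/\rho$, the squared frequency of the out-plane wave.

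Suppose that every $T_\theta$ is proportional to $T$. Taking traces, we see that $T_\theta=0$ for all $\theta\perp1$. Then \eqref{bloch} gives $W^*(q\cdot u)=T(p,q)/\rho$, a constant function. The uniform rotation and the translations therefore decouple from all other long waves, and they obey the Fourier transform of \eqref{cont}. If $\dim\mathcal S=1$, no other long wave propagates.

Otherwise there is a $\theta\perp1$ for which $T_\theta$ is traceless and non-zero. Then $T_\theta(p,p)\neq0$ except on two perpendicular lines. Off these lines $1$ is not an eigenvector of $W^*W$, so the largest eigenvalue is strictly greater than $T(p,p)/\rho$.

Thus {\it the rotation and translations of a periodic lattice form a decoupled Maxwell field in the geometry of the scalars if and only if all the periodic self-stresses have proportional mean stresses. If they do not, some in-plane wave is strictly faster than the out-plane wave in all directions except at most two.} For example, the regular triangular lattice has squared in-plane speeds $3/4$ and $1/4$ \cite{BCM}, while the out-plane value is $1/2$.

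Local zero modes alone do not guarantee one geometry. Take a square lattice of strings with tension $3$. Around each crossing add a small square of strings with tension $\sqrt2$, with its corners on the four arms, and lower the tension of the arms inside it to $1$. All the junctions are balanced and of order four, and the size of each small square is a local zero mode. However, the horizontal lines carry a self-stress of their own, so the criterion fails.

\section{Summary and discussions}

We have shown that the common geometry found in \cite{Sas2} does not depend on periodicity. It exists on every network of three-string junctions satisfying \eqref{hyp}, and is given by \eqref{metric}. A change of the network affects its inverse squared frequencies by at most $O(\eps^2)$ as long as the potential stays within $a\eps^2$ of $\Phi$. Larger zero modes move the network through a family of curved geometries, each of which carries minimally coupled scalar and Maxwell fields and eight supercharges. With higher order junctions, the Maxwell description of a periodic lattice is decided by its self-stresses.

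Our results concern linear oscillations about an arbitrary static network, in the thin string description of \cite{CT}. They hold uniformly over the zero modes, but we have not treated a zero mode of finite amplitude which moves in time, or the radiation emitted when strings reconnect. We have also not treated boundaries, for which \cite{BCLR} gives static convergence. A derivation of the nonlinear equation of motion for $\Phi$ from the moduli space dynamics of \cite{ST} remains open.

\begin{thebibliography}{99}
\bibitem{Schwarz} J.~H.~Schwarz, ``Lectures on superstring and M theory dualities,'' Nucl.\ Phys.\ Proc.\ Suppl.\ {\bf 55B}, 1 (1997) [hep-th/9607201].
\bibitem{DM} K.~Dasgupta and S.~Mukhi, ``BPS nature of 3-string junctions,'' Phys.\ Lett.\ {\bf B423}, 261 (1998) [hep-th/9711094].
\bibitem{Sen} A.~Sen, ``String network,'' JHEP {\bf 9803}, 005 (1998) [hep-th/9711130].
\bibitem{AHK} O.~Aharony, A.~Hanany and B.~Kol, ``Webs of $(p,q)$ 5-branes, five dimensional field theories and grid diagrams,'' JHEP {\bf 9801}, 002 (1998) [hep-th/9710116].
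\bibitem{ST} P.~Shocklee and L.~Thorlacius, ``Zero-mode dynamics of string webs,'' hep-th/0101080.
\bibitem{Sas1} N.~Sasakura, ``Low-energy propagation modes on string network,'' hep-th/0012270.
\bibitem{Sas2} N.~Sasakura, ``Geometry on string lattice,'' hep-th/0101208.
\bibitem{CT} C.~G.~Callan and L.~Thorlacius, ``Worldsheet dynamics of string junctions,'' Nucl.\ Phys.\ {\bf B534}, 121 (1998) [hep-th/9803097].
\bibitem{BCM} R.~A.~Battye, E.~Chachoua and A.~Moss, ``Elastic properties of anisotropic domain wall lattices,'' hep-th/0512207.
\bibitem{HV} S.~Holden and G.~Vasil, ``A continuum limit for dense spatial networks,'' arXiv:2301.07086.
\bibitem{ENT} P.~Exner, S.~Nakamura and Y.~Tadano, ``Continuum limit of the lattice quantum graph Hamiltonian,'' arXiv:2202.06586.
\bibitem{Max} J.~C.~Maxwell, ``On reciprocal figures and diagrams of forces,'' Phil.\ Mag.\ {\bf 27}, 250 (1864).
\bibitem{DDO} M.~Desbrun, R.~D.~Donaldson and H.~Owhadi, ``Discrete geometric structures in homogenization and inverse homogenization with application to EIT,'' arXiv:0904.2601.
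\bibitem{CBS} N.~H.~Claussen, F.~Brauns and B.~I.~Shraiman, ``Tissue shape from cell-scale active tensions,'' arXiv:2601.14467; ``Emergent elasticity and quasiconformal flow in active solids,'' arXiv:2601.08968.
\bibitem{BCLR} M.~Basok, D.~Chelkak, B.~Laslier and M.~Russkikh, ``Harmonic functions on Tutte embeddings and linearized Monge--Amp\`ere equation,'' arXiv:2511.06587.
\bibitem{Pech} D.~Pechersky, ``A polynomial rate of convergence for the Dirichlet problem on orthodiagonal maps,'' arXiv:2503.20284.
\bibitem{FKW} S.~A.~Fulling, P.~Kuchment and J.~H.~Wilson, ``Index theorems for quantum graphs,'' arXiv:0708.3456.
\bibitem{Post} O.~Post, ``First order approach and index theorems for discrete and metric graphs,'' arXiv:0708.3707.
\bibitem{EGH} R.~Eymard, T.~Gallou\"et and R.~Herbin, ``Finite volume methods,'' in {\it Handbook of Numerical Analysis} VII, North-Holland (2000).
\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press (1992), section 5.6.
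\bibitem{Lub} T.~C.~Lubensky, C.~L.~Kane, X.~Mao, A.~Souslov and K.~Sun, ``Phonons and elasticity in critically coordinated lattices,'' arXiv:1503.01324.
\end{thebibliography}
\end{document}
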